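\documentclass[a4paper, 12pt]{article}

\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{numbered}{9pt}{9pt}{}{}{\bfseries}{}{.5em}
    {\thmnumber{#2}.\thmnote{ #3.}}
\newtheoremstyle{result}{9pt}{9pt}{\itshape}{}{\bfseries}{}{.5em}
    {\thmnumber{#2}. \thmname{#1}.}
\theoremstyle{numbered}
\newtheorem{para}{}[subsection]
\theoremstyle{result}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\numberwithin{equation}{para}
\setlist{noitemsep}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Grad}{\mathrm{Grad}}
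\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\crk}{\operatorname{crk}}

\title{The no-pole theorem by cancellation of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The \emph{no-pole theorem} of Bu, Ibáñez Núñez, and Kinjo
    bounds the virtual rank of the epsilon motives of an algebraic stack,
    and the order of their pole at $\LL = 1$.

    We give a direct proof, for the same stacks and stability measures
    and over the same base.
    An epsilon motive is a signed sum over chains of special faces.
    On the fixed locus of a sufficiently large torus,
    these chains cancel under the insertion of a single face,
    because a stability measure has total mass one.
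    Both bounds are read off from this cancellation.
\end{abstract}

\tableofcontents

\section{Introduction}

\addtocounter{subsection}{1}

\begin{para}
    Donaldson--Thomas invariants are weighted Euler characteristics
    of moduli stacks, but a stack need not have an Euler characteristic:
    the motive of $\mathrm{B} \Gm^k$ is $(\LL - 1)^{-k}$, and $\chi (\LL) = 1$.
    For abelian categories, Joyce \cite{joyce-iii,joyce-sf}
    removed the excess poles by correcting the motive of the stack
    with motives of stacks of filtrations,
    and Joyce and Song \cite{joyce-song} based their invariants on the result.

    Bu, Ibáñez Núñez, and Kinjo \cite{II},
    building on their work with Halpern-Leistner \cite{I},
    extended this to general stacks.
    To a stack~$\X$, a \emph{stability measure}~$\mu$,
    and a constructible function~$a$,
    they attach \emph{epsilon motives} $\epsilon^{(k)}_\X (a, \mu)$ for $k \geq 0$.
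    Their \emph{no-pole theorem} \cite[Theorem~5.3.7]{II} says that
    the $k$-th of these has virtual rank at most~$k$.
    Together with \cite[Theorem~5.3.5]{II}, it shows that
    the integral of this motive has a pole of order at most~$k$ at $\LL = 1$.

    The goal of this paper is a short proof of both statements,
    which are Theorems~\ref{thm-no-pole} and~\ref{thm-pole} below.
    For non-constant~$a$, two formulae for the epsilon motives
    are offered in~\cite{II}.
    They can differ, and we use the one that is linear in~$a$;
    see \S\ref{para-definition}.
\end{para}

\begin{para}[Earlier proofs]
    Joyce \cite[Theorem~8.7]{joyce-iii} treated abelian categories,
    and Bu \cite[Theorem~5.6.3]{bu} self-dual categories,
    by long combinatorial computations.
    Behrend and Ronagh \cite{behrend-ronagh}
    gave another treatment of the linear case,
    in which the rank filtration is cut out by operators
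    that record direct sum decompositions.

    The simplest proof that we know,
    and the only one for general stacks, is in \cite[\S5.3]{II}.
    It uses the \emph{graded pullback}~$\phi^\star$,
    which takes fixed points of a torus,
    to compare the theory on~$\X$ with the theory on the fixed locus~$\X_\phi$:
    \begin{equation}
        \label{eq-comparison}
        \phi^\star \, \epsilon^{(k)}_\X (a, \mu)
        = \epsilon^{(k)}_{\X_\phi} (\phi^\star a, \phi^\star \mu) \ .
    \end{equation}
    The right-hand side is zero when $\dim \phi > k$.
    To state and check this identity,
    one has to pull back the stability measure,
    commute~$\phi^\star$ with Hall induction,
    and change the family of faces that indexes the sum,
    since a face of~$\X_\phi$ over a special face of~$\X$ need not be special.
    The pole is then bounded by way of the virtual rank decomposition.
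\end{para}

\begin{para}[The cancellation]
    We keep the graded pullback, but dispense with the comparison.
    The epsilon motive counts sequences of degenerations
    \begin{equation*}
        x \rightsquigarrow x_0 \rightsquigarrow \cdots \rightsquigarrow x_n
    \end{equation*}
    along cones $\sigma_0, \dotsc, \sigma_n$,
    with weight $(-1)^n \mu (\sigma_0) \cdots \mu (\sigma_n)$.
    Here~$x_i$ carries a torus~$T_i$ of automorphisms,
    with $T_0 \subsetneq \cdots \subsetneq T_n$ and $\dim T_0 = k$.
    Suppose that a torus~$H$ of dimension $> k$
    acts faithfully on the whole sequence.
    Take the last~$i$ with $H \not\subset T_i$,
    and insert the trivial step $x_i \rightsquigarrow x_i$
    that enlarges~$T_i$ just enough to contain~$H$,
    or delete this step if it is already there.
    The sign changes, and the possible cones for the new step have total mass~$1$.
    Thus all the $H$-fixed sequences cancel.
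    This is made precise in \S\ref{subsec-cancel}.

    In this argument, no measure is pulled back,
    no epsilon motive of a second stack appears,
    and the family of faces never changes.
    The order of the pole is bounded directly from the cancellation,
    so the existence of Donaldson--Thomas invariants
    no longer depends on virtual ranks.
    From~\cite{II} we take only the constructions recalled in \S\ref{sec-setup}.
\end{para}

\begin{para}[An example]
    Let $\X = \mathrm{B} G$ with $G = \GL (2)$,
    and give each Weyl chamber mass~$1/2$.
    Then $\epsilon^{(1)}_\X (1, \mu)$ is the quotient by~$G$
    of the virtual variety $\mathrm{pt} - \frac{1}{2} \mathbb{P}^1$.
    The diagonal torus has $1 - \frac{1}{2} - \frac{1}{2} = 0$ fixed points on it.
    Accordingly, its motive $1 - \frac{1}{2} (\LL + 1)$ is divisible by $\LL - 1$,
    and the double pole of $1 / [G]$ becomes a simple pole.
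\end{para}

\begin{para}[Related arguments]
    The model for this proof is Brown's theorem \cite{brown}
    that the reduced Euler characteristic of the $p$-subgroup complex
    of a finite group is divisible by the order of a Sylow $p$-subgroup,
    with the fixed point proof of Quillen \cite{quillen}.
    Tori replace $p$-groups, and $\LL - 1$ replaces~$p$.
    Cancelling chains by inserting one term is a standard device
    in that subject, as in Knörr and Robinson \cite{knorr-robinson}.
    It is also used in \cite[Lemmas~5.1.5 and~5.2.5]{II},
    one face at a time, to change the indexing family.
    Our weighted version is a geometric form of a lemma of
    Saliola \cite[Lemma~5.1 and Remark~5.3]{saliola}
    on idempotents attached to a hyperplane arrangement,
    which he proves by induction.

    The interchange of graded and filtered points in Lemma~\ref{lem-fixed}
    is the observation behind \cite[Lemma~5.3.4]{II}.
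    The passage to a maximal torus in \S\ref{subsec-pole}
    follows \cite{joyce-sf} and \cite[\S5.3]{II}.
\end{para}

\begin{para}[Conventions]
    The base~$S$ is a quasi-separated, locally noetherian algebraic space.
    Stacks and algebraic spaces are quasi-separated
    and locally of finite type over~$S$,
    with affine stabilizers and separated inertia.
    Coefficients lie in a commutative $\mathbb{Q}$-algebra~$A$.

    An integral over a groupoid is the sum over its isomorphism classes,
    with each term divided by the order of the automorphism group.
    By the orbit--stabilizer formula,
    it can be computed fibre by fibre along a functor.
\end{para}

\section{Epsilon motives}
\label{sec-setup}

This section fixes notation.
The foundational results that we quote are from~\cite{I},
and are numbered as they are cited in~\cite{II}.

\subsection{The component lattice}

\begin{para}[Faces and cones]
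    \label{para-faces}
    Let~$C$ be a rational polyhedral cone.
    A lattice in its span determines an affine toric scheme,
    whose quotient by its torus we denote by~$\Theta_C$.
    The stack $\Filt^C (\X)$ is the colimit of
    $\mathrm{Map} (\Theta_C, \X)$ over all such lattices.
    If~$C$ is a vector space~$F$,
    then~$\Theta_F$ is the classifying stack of a torus,
    and one writes $\Grad^F (\X)$ instead.
    As these are mapping stacks, $\Grad^F$ preserves fibre products, and
    \begin{equation}
        \label{eq-exponential}
        \Grad^F (\Filt^C (\X)) \simeq \Filt^{F \times C} (\X) \ .
    \end{equation}

    A \emph{cone}~$\sigma$ of~$\X$ is a choice of~$C$
    and of a connected component $\X^+_\sigma \subset \Filt^C (\X)$.
    A \emph{face}~$\alpha$ is a cone for which~$C$ is a vector space,
    and its stack is written~$\X_\alpha$.
    A morphism $\sigma \to \sigma'$ is a linear map $C \to C'$
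    along which~$\X^+_{\sigma'}$ restricts into~$\X^+_\sigma$.
    Restriction to the origin is a representable morphism
    $\ev_1 \colon \X^+_\sigma \to \X$, called $\tot$ in the case of a face.

    The associated graded morphism
    $\gr \colon \Filt^C (\X) \to \Grad^{\spn C} (\X)$
    is bijective on components \cite[Lemma~5.1.12]{I}.
    So a cone~$\sigma$ is the same as a face $\spn \sigma$
    with a polyhedral cone of full dimension in it.

    A face is \emph{non-degenerate}
    if it has no morphism to a face of smaller dimension.
    By rigidity of tori, this means that its torus acts with finite kernel
    at one, and hence every, point of~$\X_\alpha$.
    In particular, representable morphisms preserve non-degenerate faces.
    A cone is non-degenerate if its span is.
    Morphisms out of such cones are injective, and we write them as inclusions.
\end{para}

\begin{para}[Assumptions]
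    \label{para-assumptions}
    As in \cite[\S5.2.2]{II}, we suppose that~$\X$ has
    \emph{quasi-compact filtered points},
    so that each $\ev_1 \colon \X^+_\sigma \to \X$ is quasi-compact;
    that it has \emph{finite rank},
    so that the non-degenerate faces of each component have bounded dimension;
    and that it has \emph{finite cotangent weights},
    a condition needed only for the results of~\cite{I} on special cones.
    There are then finitely many morphisms
    from a given face to a given non-degenerate face \cite[Theorem~6.2.5]{I}.
\end{para}

\begin{para}[Special cones]
    \label{para-special}
    A non-degenerate cone~$\sigma$ is \emph{special}
    if every morphism to a non-degenerate cone
    that induces isomorphisms on $\X^+_\sigma$ and $\X_{\spn \sigma}$
    is itself an isomorphism.
    We use the following facts.
    \begin{enumerate}
        \item
            \label{item-closure}
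            Every cone has a universal morphism $\sigma \to \sigma^\spc$
            to a special cone.
            This \emph{special closure} takes faces to faces
            and commutes with spans.
            It induces isomorphisms
            $\X^+_{\sigma^\spc} \simeq \X^+_\sigma$ and
            $\X_{\spn \sigma^\spc} \simeq \X_{\spn \sigma}$,
            compatible with~$\gr$
            \cite[Theorems~4.2.7 and~5.4.6]{I}.

        \item
            \label{item-central}
            A connected stack has an initial special face,
            namely the special closure of the origin.
            Its dimension is the \emph{central rank}, written~$\crk$.
            A non-degenerate face~$\alpha$ is special if and only if
            $\crk \X_\alpha = \dim \alpha$
            \cite[Theorem~4.1.4 and \S4.2]{I}.
    \end{enumerate}
    For cones $\sigma, \sigma'$ in a special face~$\gamma$,
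    write $\sigma \vee \sigma' = (\sigma + \sigma')^\spc$.
    By~\ref{item-closure}, this is the smallest special cone in~$\gamma$
    containing both, so~$\vee$ is associative.
\end{para}

\subsection{Rings of motives}

\begin{para}[Motives]
    \label{para-motives}
    The ring $\M (\X; A)$ consists of locally finite $A$-linear combinations
    of classes~$[\Y]$ of quasi-compact stacks representable over~$\X$,
    modulo the scissor relations.
    It contains the constructible functions, and has pullbacks~$f^*$,
    and pushforwards~$f_!$ for representable quasi-compact~$f$.

    Every stack is stratified by quotients $U / \GL (N)$ with~$U$ quasi-affine
    \cite[Proposition~2.6]{hall-rydh}.
    Hence every motive is a locally finite combination of \emph{generators},
    by which we mean classes~$[\Y]$ with~$\Y$ connected
    and~$\Y_\beta$ quasi-compact for every face~$\beta$ of~$\Y$.

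    Let $\hat{\M} (S; A)$ be the Grothendieck ring of schemes over~$S$,
    with $\LL = [\mathbb{A}^1]$ and all $\LL^n - 1$ inverted,
    and with locally finite sums allowed.
    A motive that is quasi-compactly supported over~$S$
    has an integral in $\hat{\M} (S; A)$, determined by
    $\int_\X {} [V / \GL (N)] = [V] / [\GL (N)]$.
    The \emph{regular} part $\hat{\M}^\mathrm{reg} (S; A)$
    consists of locally finite sums of terms $f (\LL) \, [W]$,
    where~$W$ is a quasi-compact algebraic space and
    $f \in A [\LL^{\pm 1}, (1 + \LL + \cdots + \LL^n)^{-1} : n > 0]$.
\end{para}

\begin{para}[Graded pullback]
    \label{para-graded-pullback}
    For a face~$\phi$ of~$\X$ with vector space~$F$, and a stack~$\Y$ over~$\X$,
    let $\Y_\phi \subset \Grad^F (\Y)$ be the preimage of~$\X_\phi$.
    The functor $\Grad^F$ preserves representable quasi-compact morphisms
    \cite[Lemma~3.1.8]{I},
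    and takes a locally closed substack to its preimage under~$\tot$.
    So, as in \cite[\S5.3.2]{II}, there is a map
    \begin{equation*}
        \phi^\star \colon \M (\X; A) \longrightarrow \M (\X_\phi; A) \ ,
        \qquad [\Y] \longmapsto [\Y_\phi] \ ,
    \end{equation*}
    which preserves locally finite sums.
    If~$\Y$ is weighted by a constructible function,
    then~$\Y_\phi$ is weighted by the pullback of that function.
\end{para}

\begin{para}[Virtual ranks]
    The \emph{virtual rank projections} of \cite{joyce-sf} and \cite[\S5.1.3]{II}
    are the operators on $\M (\X; A)$ that preserve locally finite sums
    and are given on generators by
    \begin{equation}
        \label{eq-pi}
        \pi^{(\ell)} [\Y] =
        \int_{\beta_0 \subsetneq \cdots \subsetneq \beta_n, \ \dim \beta_0 = \ell}
        (-1)^n \, [\Y_{\beta_n}] \ ,
    \end{equation}
    where $n \geq 0$ and the~$\beta_i$ are special faces of~$\Y$.
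    There are finitely many such faces \cite[Theorem~6.2.3]{I}.
    The image of~$\pi^{(\ell)}$ is denoted by $\M^{(\ell)} (\X; A)$,
    and $\M^{(\leq k)} (\X; A)$ and $\M^{(\geq k)} (\X; A)$
    are the corresponding sums.
\end{para}

\subsection{Chains and epsilon motives}

\begin{para}[Stability measures]
    A \emph{stability measure} is an $A$-valued function~$\mu$
    on isomorphism classes of special cones,
    which we extend by zero to all cones, such that
    \begin{equation}
        \label{eq-mass}
        \sum_{\rho \subset \beta} \mu (\rho) = 1
    \end{equation}
    for each special face~$\beta$.
    The sum is over the cones of full dimension in~$\beta$,
    and must have finitely many non-zero terms.
    We fix a stability measure that is \emph{permissible}:
    each quasi-compact open substack of~$\X$ meets $\ev_1 (\X^+_\rho)$
    for only finitely many~$\rho$ with $\mu (\rho) \neq 0$.
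\end{para}

\begin{para}[Chains]
    A \emph{chain}~$c$ consists of special faces
    $\alpha_0 \subsetneq \cdots \subsetneq \alpha_n$ of~$\X$, with $n \geq 0$,
    and a cone $\sigma_i \subset \alpha_i$ of full dimension for each~$i$.
    Put $\tau_0 = \sigma_0^\spc$ and $\tau_i = \alpha_{i-1} \vee \sigma_i$ for $i > 0$,
    and form the stack
    \begin{equation}
        \label{eq-chain-stack}
        \X_c =
        \X^+_{\tau_0} \times_{\X_{\alpha_0}}
        \X^+_{\tau_1} \times_{\X_{\alpha_1}} \cdots
        \times_{\X_{\alpha_{n-1}}} \X^+_{\tau_n} \ ,
    \end{equation}
    where $\X^+_{\tau_i}$ maps to~$\X_{\alpha_{i-1}}$ by restriction
    and to~$\X_{\alpha_i}$ by~$\gr$.
    Its points are sequences of degenerations
    $x_{-1} \rightsquigarrow x_0 \rightsquigarrow \cdots \rightsquigarrow x_n$ in~$\X$.
    Let $p, q \colon \X_c \to \X$ take the first and the last point,
    so that $p = \ev_1$ on the first factor and $q = \tot \circ \gr$ on the last.

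    The associativity theorem \cite[Theorem~6.3.5]{I} identifies~$\X_c$
    with the stack $\X^+_{\sigma_0 \uparrow \cdots \uparrow \sigma_n}$ used in~\cite{II}.
    Thus~$p$ is representable and quasi-compact,
    and for a constructible function~$a$ on~$\X$, the motive
    \begin{equation*}
        [\X_c, a] = p_! \, q^* a \in \M (\X; A)
    \end{equation*}
    is the Hall induction
    $\star_{\sigma_0 \uparrow \cdots \uparrow \sigma_n} (\tot^* a)$.
\end{para}

\begin{para}[Epsilon motives]
    \label{para-epsilon}
    Fix~$a$ and an integer $k \geq 0$.
    From now on, all chains have $\dim \alpha_0 = k$.
    The epsilon motives are the motives of the form
    \begin{equation}
        \label{eq-epsilon}
        \epsilon = \int_c w (c) \, [\X_c, a] \ ,
        \qquad
        w (c) = (-1)^n \, \mu_0 (\sigma_0) \, \mu (\sigma_1) \cdots \mu (\sigma_n) \ ,
    \end{equation}
    for two choices of~$\mu_0$.
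    Taking $\mu_0 = \mu$ gives $\epsilon^{(k)}_\X (a, \mu)$.
    For a non-degenerate cone~$\sigma$ of dimension~$k$,
    taking $\mu_0 (\sigma_0) = |\mathrm{Isom} (\sigma_0, \sigma)|$
    gives $\epsilon^{(\sigma)}_\X (a, \mu)$.
    The letter~$\epsilon$ will stand for either.

    The stacks~$\X_c$ with $w (c) \neq 0$ form a locally finite family over~$\X$.
    Indeed, if~$x_{i-1}$ is confined to a quasi-compact open substack,
    then permissibility leaves finitely many choices of~$\sigma_i$,
    and~$x_i$ is confined to a quasi-compact open substack
    because $\ev_1$ is quasi-compact.
    By \S\ref{para-assumptions}, the length~$n$ is bounded on each component,
    and there are finitely many morphisms $\alpha_{i-1} \to \alpha_i$.
\end{para}

\begin{para}[Remark on the definition]
    \label{para-definition}
    For $a = 1_\Z$, the sum in \cite[\S5.2.3]{II}
    is written over the special faces of~$\Z$.
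    It is stated there that one may equally use
    all the faces of~$\Z$ lying over special faces of~$\X$,
    which gives~\eqref{eq-epsilon}.
    For $\Z = \X$, the case that defines Donaldson--Thomas invariants,
    the two sums agree term by term.

    In general, however, the first sum is not additive in~$\Z$.
    Let $\X = \mathbb{A}^1 / \Gm$ over a field,
    with open point~$P$ and closed point $\Z = \mathrm{B} \Gm$,
    and give mass~$1$ to the ray~$\rho$ with $\X^+_\rho = \X$.
    For $k = 0$, the first sum is $[\X] - [\X] = 0$ for~$\X$, and $[P]$ for~$P$.
    For~$\Z$ it is zero, as~$\Z$ has no special face of dimension~$0$,
    whereas~\eqref{eq-epsilon} gives the required value $[\Z] - [\X] = -[P]$.
    So~\eqref{eq-epsilon} is the form to take as the definition.
    It is also the one obtained by Möbius inversion in \cite[\S5.2.9]{II}.
\end{para}

\section{The no-pole theorem}

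\subsection{Cancellation of chains}
\label{subsec-cancel}

\begin{para}
    Let~$\phi$ be a non-degenerate face of~$\X$.
    When~$\phi$ and a chain~$c$ lie in a common special face,
    we can join~$\phi$ to every index in~\eqref{eq-chain-stack}, and obtain
    \begin{equation*}
        \X_{\phi \vee c} =
        \X^+_{\phi \vee \tau_0} \times_{\X_{\phi \vee \alpha_0}}
        \X^+_{\phi \vee \tau_1} \times_{\X_{\phi \vee \alpha_1}} \cdots
        \times_{\X_{\phi \vee \alpha_{n-1}}} \X^+_{\phi \vee \tau_n} \ .
    \end{equation*}
    This maps to~$\X_\phi$ by restriction from the first factor.
    Weighting it by the value of~$a$ at the last point
    gives a motive $[\X_{\phi \vee c}, a] \in \M (\X_\phi; A)$.
    We first show that these are the terms of~$\phi^\star \epsilon$,
    and then that they cancel.
\end{para}

\begin{lemma}
    \label{lem-fixed}
    For every chain~$c$, we have
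    \begin{equation*}
        \phi^\star [\X_c, a] = \sum_\gamma {} [\X_{\phi \vee c}, a] \ ,
    \end{equation*}
    where the sum is over isomorphism classes of diagrams
    $\phi \to \gamma \leftarrow \alpha_n$
    with~$\gamma$ a special face and $\phi \vee \alpha_n = \gamma$.
    These diagrams have no non-trivial automorphisms.
\end{lemma}

\begin{proof}
    Let $F$, $F_i$, and $C_i$ underlie $\phi$, $\alpha_i$, and $\tau_i$.
    Apply $\Grad^F$ to each factor of~\eqref{eq-chain-stack}.
    By~\eqref{eq-exponential},
    the components of $\Grad^F (\X^+_{\tau_i})$ and of $\Grad^F (\X_{\alpha_i})$
    are both indexed by the faces~$\omega_i$ on $F \times F_i$ that extend~$\alpha_i$.
    In the fibre product, each~$\omega_i$
    must be the restriction of $\omega = \omega_n$,
    and we are over~$\X_\phi$ exactly when $\omega |_F = \phi$.
    So $(\X_c)_\phi$ has one open and closed piece
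    for each face~$\omega$ on $F \times F_n$ extending~$\phi$ and~$\alpha_n$.
    This piece is~\eqref{eq-chain-stack} with $\tau_i$ and $\alpha_i$
    replaced by $\omega |_{F \times C_i}$ and $\omega |_{F \times F_i}$.

    By the universal property of the special closure,
    giving~$\omega$ is the same as giving a diagram as in the statement,
    up to unique isomorphism, with $\gamma = \omega^\spc$.
    The special closures of $\omega |_{F \times C_i}$ and $\omega |_{F \times F_i}$
    are $\phi \vee \tau_i$ and $\phi \vee \alpha_i$.
    Hence \S\ref{para-special}~\ref{item-closure}
    identifies the piece with~$\X_{\phi \vee c}$,
    compatibly with the map to~$\X_\phi$ and with the last point.
\end{proof}

\begin{theorem}
    \label{thm-cancel}
    If~$\phi$ is a non-degenerate face with $\dim \phi > k$,
    then $\phi^\star \epsilon = 0$.
\end{theorem}

\begin{proof}
    Apply Lemma~\ref{lem-fixed} to~\eqref{eq-epsilon},
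    and sort the resulting locally finite sum
    by the special face~$\gamma$ under~$\phi$. This gives
    \begin{equation*}
        \phi^\star \epsilon =
        \int_{\phi \to \gamma} \
        \sum_{c \text{ in } \gamma \colon \, \phi \vee \alpha_n = \gamma}
        w (c) \, [\X_{\phi \vee c}, a] \ .
    \end{equation*}
    The inner sum is over chains of subspaces and subcones of~$\gamma$,
    and we show that it is zero.

    Let~$c$ be such a chain. As $\dim \alpha_0 < \dim \phi$,
    there is a last index~$i$ with $\phi \not\subset \alpha_i$.
    Put $\beta = \phi \vee \alpha_i$.
    This is a special face strictly containing~$\alpha_i$,
    and it lies in~$\alpha_{i+1}$ if $i < n$.
    Call~$c$ \emph{short} if~$\beta$ does not occur in it.

    For a short chain~$c$ and a cone $\rho \subset \beta$ of full dimension,
    let~$c_\rho$ be the chain obtained by inserting~$(\beta, \rho)$
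    after~$(\alpha_i, \sigma_i)$.
    Inserting or deleting~$\beta$ does not change $i$, $\beta$, $\sigma_0$,
    or the join of~$\phi$ with the top face.
    So the chains in the sum that are not short are exactly the~$c_\rho$,
    each arising from a unique pair $(c, \rho)$.

    The factor of $\X_{\phi \vee c_\rho}$ belonging to the new step
    has index $\phi \vee \alpha_i \vee \rho = \beta$.
    It is~$\X_\beta$, mapping to~$\X_\beta$ by the identity on both sides,
    so it can be omitted.
    The next factor, if there is one, has index
    $\phi \vee \beta \vee \sigma_{i+1} = \phi \vee \alpha_i \vee \sigma_{i+1}$,
    as it did for~$c$, and the other factors are unaffected. Therefore
    \begin{equation*}
        [\X_{\phi \vee c_\rho}, a] = [\X_{\phi \vee c}, a] \ ,
        \qquad
        w (c_\rho) = -\mu (\rho) \, w (c) \ .
    \end{equation*}
    By~\eqref{eq-mass}, the chain~$c$ and the chains~$c_\rho$ together contribute
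    \begin{equation*}
        \Bigl( 1 - \sum_{\rho \subset \beta} \mu (\rho) \Bigr) \,
        w (c) \, [\X_{\phi \vee c}, a] = 0 \ . \qedhere
    \end{equation*}
\end{proof}

\subsection{The virtual rank}

\begin{para}
    To restate Theorem~\ref{thm-cancel} in terms of virtual ranks,
    we sort the chains in~\eqref{eq-pi} by their first face.
    The resulting identities are formal, and are also found in \cite[\S5.1]{II}.
\end{para}

\begin{lemma}
    \label{lem-pi}
    Let $m \in \M (\X; A)$ and $\ell \geq 0$,
    and let~$\phi$ denote a non-degenerate face of\/~$\X$. Then:
    \begin{enumerate}
        \item
            \label{item-sum}
            $m = \sum_{j \geq 0} \pi^{(j)} (m)$.

        \item
            \label{item-low}
            $\pi^{(\ell)} (\tot_! \, \phi^\star m) = 0$ if $\dim \phi > \ell$.

        \item
            \label{item-first}
            $\pi^{(\ell)} (m) = \int_{\dim \phi = \ell} \pi^{(\ell)} (\tot_! \, \phi^\star m)$.
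    \end{enumerate}
\end{lemma}

\begin{proof}
    We may take~$m$ to be a generator~$[\Y]$.
    For~\ref{item-sum}, prefix the initial special face of~$\Y$
    to each chain that does not begin with it.
    This cancels everything except the chain consisting of that face alone,
    which gives~$[\Y]$.

    Now let~$\beta$ be a face of~$\Y$, with vector space~$F$.
    The special faces of~$\Y_\beta$ are the special faces of~$\Y$ under~$\beta$,
    with the same dimensions and stacks.
    Indeed, a face of~$\Y_\beta$ on a vector space~$E$
    is a face~$\omega$ of~$\Y$ on $F \times E$ extending~$\beta$.
    A special face~$\gamma$ under~$\beta$, with vector space~$E$,
    gives one such face~$\tilde{\gamma}$ through the sum map $F \times E \to E$.
    It has the same stack as~$\gamma$,
    and so is special in~$\Y_\beta$ by \S\ref{para-special}~\ref{item-central}.
    The functor $\gamma \mapsto \tilde{\gamma}$
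    has left adjoint $\omega \mapsto \omega^\spc$.
    The unit and counit induce isomorphisms of stacks,
    so on special faces they are isomorphisms.

    If~$\beta$ is non-degenerate, every face under it
    has dimension at least $\dim \beta$.
    This proves~\ref{item-low},
    since~$\Y_\phi$ is the disjoint union of the~$\Y_\beta$ with~$\beta$ over~$\phi$.
    If moreover $\dim \beta = \ell$, then $\pi^{(\ell)} [\Y_\beta]$
    is the integral~\eqref{eq-pi} taken over chains
    equipped with an isomorphism $\beta \simeq \beta_0$.
    Integrating over~$\beta$ gives $\pi^{(\ell)} [\Y]$.
    The image~$\phi$ of~$\beta$ in~$\X$ is non-degenerate by \S\ref{para-faces},
    and sorting by~$\phi$ gives~\ref{item-first}.
\end{proof}

\begin{theorem}
    \label{thm-no-pole}
    Let~$\X$ satisfy the assumptions of \S\ref{para-assumptions},
    let~$\mu$ be a permissible stability measure,
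    and let~$a$ be a constructible function.
    For all $k \geq 0$ and all non-degenerate cones~$\sigma$,
    \begin{equation*}
        \epsilon^{(k)}_\X (a, \mu) \in \M^{(\leq k)} (\X; A) \ ,
        \qquad
        \epsilon^{(\sigma)}_\X (a, \mu) \in \M^{(\leq \dim \sigma)} (\X; A) \ .
    \end{equation*}
    If\/~$\X$ is connected of central rank~$k_0$,
    then both motives belong to $\M^{(\geq k_0)} (\X; A)$ as well,
    and $\epsilon^{(k_0)}_\X (a, \mu) \in \M^{(k_0)} (\X; A)$.
\end{theorem}

\begin{proof}
    Let $\epsilon$ and~$k$ be as in \S\ref{para-epsilon}.
    Theorem~\ref{thm-cancel} and Lemma~\ref{lem-pi}~\ref{item-first}
    give $\pi^{(\ell)} (\epsilon) = 0$ for $\ell > k$.

    If~$\X$ is connected, let~$\phi$ be its initial special face.
    It lies in every special cone,
    so the sum in Lemma~\ref{lem-fixed} has the single term $\gamma = \alpha_n$,
    and $\X_{\phi \vee c} = \X_c$.
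    Thus $\epsilon = \tot_! \, \phi^\star \epsilon$,
    and Lemma~\ref{lem-pi}~\ref{item-low}
    gives $\pi^{(\ell)} (\epsilon) = 0$ for $\ell < k_0$.

    All the claims now follow from Lemma~\ref{lem-pi}~\ref{item-sum}.
\end{proof}

\subsection{The order of the pole}
\label{subsec-pole}

\begin{para}
    Finally, we bound the pole, using Theorem~\ref{thm-cancel} alone.
    We need a weak form of the generic slice theorem of Thomason \cite{thomason},
    which is quick to prove over our base; compare \cite[Lemma~5.3.6]{II}.
\end{para}

\begin{lemma}
    \label{lem-slice}
    Let a split torus~$T$ act on a quasi-compact algebraic space~$V$.
    Then~$V$ has a finite stratification by invariant subspaces~$W$,
    on each of which~$T$ acts through a free action
    of a split quotient torus $T / K_W$.
\end{lemma}

\begin{proof}
    We may take~$V$ to be reduced and non-empty.
    The stabilizer of a generic point is a subgroup of a split torus over a field,
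    so it comes from a diagonalizable subgroup $K \subset T$ over~$\mathbb{Z}$.
    By finite presentation, the stabilizer equals~$K$ over an open neighbourhood.
    As~$T$ is commutative, the same holds over the $T$-saturation
    of this neighbourhood, which is open.
    Take it as a stratum, and use noetherian induction.
\end{proof}

\begin{theorem}
    \label{thm-pole}
    Let $m \in \M (\X; A)$ be quasi-compactly supported over~$S$,
    and suppose that $\phi^\star m = 0$
    for all non-degenerate faces~$\phi$ with $\dim \phi > k$. Then
    \begin{equation*}
        \int_\X m \in (\LL - 1)^{-k} \cdot \hat{\M}^\mathrm{reg} (S; A) \ .
    \end{equation*}
    In particular, this holds for $m = \nu \cdot \epsilon$,
    with~$\epsilon$ as in \S\ref{para-epsilon}
    and~$\nu$ any constructible function,
    whenever this product is quasi-compactly supported over~$S$.
\end{theorem}

Taking~$\nu$ to be the Behrend function shows that
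the Donaldson--Thomas invariants of \cite[\S6.1.4]{II} are well-defined.

\begin{proof}
    It suffices to treat the part of~$m$ over one stratum $U / G$ of~$\X$,
    where $G = \GL (N)$.
    Write this part as a finite sum $\sum_j b_j \, [V_j / G]$,
    with $b_j \in A$ and~$V_j$ a quasi-compact $G$-space over~$U$.
    Its integral is $[G]^{-1} \sum_j b_j \, [V_j]$.
    Since
    \begin{equation*}
        [G] = (\LL - 1)^N \cdot \LL^{N (N - 1) / 2}
        \prod_{i = 1}^{N - 1} (1 + \LL + \cdots + \LL^i) \ ,
    \end{equation*}
    it is enough to express $\sum_j b_j \, [V_j]$ as a combination of terms
    $(\LL - 1)^r \, [Q]$ with $r \geq N - k$,
    where~$Q$ is an algebraic space lying over the image of~$U$ in~$S$.

    Let $T \subset G$ be the diagonal torus,
    and let $H \subset T$ be a subtorus,
    with space of rational cocharacters~$F$.
    The natural morphism $U^H \to \Grad^F (\X)$
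    lands in components~$\X_\phi$ with~$\phi$ non-degenerate,
    as~$H$ embeds in the stabilizers.
    The pullback of $\Grad^F (V_j / G)$ along it is the fixed locus~$V_j^H$.
    Pulling back the hypothesis and integrating over~$U^H$, we obtain
    \begin{equation}
        \label{eq-fixed}
        \sum_j b_j \, [V_j^H] = 0 \qquad \text{if } \dim H > k \ .
    \end{equation}

    Stratify each~$V_j$ by Lemma~\ref{lem-slice}.
    Let~$v_H$ be the sum of $b_j \, [W]$ over all~$j$ and all strata $W \subset V_j$
    such that~$H$ is the largest subtorus of~$K_W$.
    A stratum is fixed by~$H$ if $H \subset K_W$,
    and has no $H$-fixed points otherwise, so
    \begin{equation*}
        \sum_j b_j \, [V_j^H] = \sum_{H' \supset H} v_{H'} \ .
    \end{equation*}
    By~\eqref{eq-fixed}, a subtorus that is maximal with $v_H \neq 0$
    has dimension at most~$k$.
    Hence only the strata with $\dim K_W \leq k$ are needed in $\sum_j b_j \, [V_j]$.
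    Each of them is a torsor under the split torus $T / K_W$
    over an algebraic space~$Q$,
    so that $[W] = (\LL - 1)^{N - \dim K_W} \, [Q]$, as required.

    The last statement follows from Theorem~\ref{thm-cancel},
    since $\phi^\star (\nu \cdot \epsilon) = \tot^* \nu \cdot \phi^\star \epsilon$.
\end{proof}

\begin{para}[Remark on motives of pure virtual rank]
    The first part of Theorem~\ref{thm-pole} does not use \S\ref{para-assumptions},
    and it recovers \cite[Theorem~5.3.5]{II} for all of $\M^{(k)} (\X; A)$.
    Indeed, for a generator $\Y = U / \GL (N)$,
    the motive $\pi^{(k)} [\Y]$ is the pushforward of $\epsilon^{(k)}_\Y (1, \mu)$,
    where~$\mu$ gives mass~$1$ to each special face and~$0$ to all other cones.
    Faces of~$\Y$ over a non-degenerate face of~$\X$ are non-degenerate,
    so Theorem~\ref{thm-cancel} for~$\Y$ supplies the required vanishing.
\end{para}

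\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{behrend-ronagh}
K.~Behrend and P.~Ronagh,
`The inertia operator on the motivic Hall algebra',
\emph{Compos. Math.} 155 (2019), 528--598. arXiv:1612.00372.

\bibitem{brown}
K.~S.~Brown,
`Euler characteristics of groups: the $p$-fractional part',
\emph{Invent. Math.} 29 (1975), 1--5.

\bibitem{bu}
C.~Bu,
`Enumerative invariants in self-dual categories. I.~Motivic invariants'.
arXiv:2302.00038.

\bibitem{I}
C.~Bu, D.~Halpern-Leistner, A.~Ibáñez Núñez, and T.~Kinjo,
`Intrinsic Donaldson--Thomas theory. I.~Component lattices of stacks'.
arXiv:2502.13892.

\bibitem{II}
C.~Bu, A.~Ibáñez Núñez, and T.~Kinjo,
`Intrinsic Donaldson--Thomas theory. II.~Stability measures and invariants'.
arXiv:2502.20515.

\bibitem{hall-rydh}
J.~Hall and D.~Rydh,
`Algebraic groups and compact generation of their derived categories of representations',
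\emph{Indiana Univ. Math. J.} 64 (2015), 1903--1923.

\bibitem{joyce-iii}
D.~Joyce,
`Configurations in abelian categories. III.~Stability conditions and identities',
\emph{Adv. Math.} 215 (2007), 153--219.

\bibitem{joyce-sf}
D.~Joyce,
`Motivic invariants of Artin stacks and ``stack functions''\,',
\emph{Q. J. Math.} 58 (2007), 345--392.

\bibitem{joyce-song}
D.~Joyce and Y.~Song,
`A theory of generalized Donaldson--Thomas invariants',
\emph{Mem. Amer. Math. Soc.} 217, no.~1020 (2012).

\bibitem{knorr-robinson}
R.~Knörr and G.~R.~Robinson,
`Some remarks on a conjecture of Alperin',
\emph{J. London Math. Soc.} (2) 39 (1989), 48--60.

\bibitem{quillen}
D.~Quillen,
`Homotopy properties of the poset of nontrivial $p$-subgroups of a group',
\emph{Adv. Math.} 28 (1978), 101--128.

\bibitem{saliola}
F.~V.~Saliola,
`The face semigroup algebra of a hyperplane arrangement',
\emph{Canad. J. Math.} 61 (2009), 904--929. arXiv:math/0511717.

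\bibitem{thomason}
R.~W.~Thomason,
`Comparison of equivariant algebraic and topological $K$-theory',
\emph{Duke Math. J.} 53 (1986), 795--825.

\end{thebibliography}

\end{document}
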